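\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tri}{\triangle}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\bep}{\boldsymbol{\epsilon}}
\newcommand{\ve}{\varepsilon}
\newcommand{\trho}{\widetilde{\rho}}

\title{Combing triangulations and sign stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sign stability was proposed by T.~Ishibashi and S.~Kano as a cluster algebraic counterpart of the pseudo-Anosov property. Kano proved, by means of train tracks, that every pseudo-Anosov mapping class of a punctured surface has a sign-stable power. In this paper, we give a short proof of this theorem which uses no train tracks. We comb ideal triangulations along a single geodesic ray and apply the pigeonhole principle.
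\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\emph{Pseudo-Anosov mapping classes} were singled out by W.~P.~Thurston \cite{Th88} in his classification of surface homeomorphisms. Such a class $\phi$ preserves two geodesic laminations $\Lambda^+$ and $\Lambda^-$, which attract every simple closed curve under forward and backward iteration, respectively.

On a punctured surface $\Sigma$, a mapping class is also a \emph{mutation loop} in the sense of cluster theory \cite{FG09,FST}. It is represented by a sequence of flips of ideal triangulations, called a \emph{representation path}. Each flip acts on the tropical cluster variety $\cX_\Sigma(\bR^\trop)$ by one of two linear maps, according to the sign of one coordinate. T.~Ishibashi and S.~Kano \cite{IK21} call a path \emph{sign-stable} on a set $\Omega$ if, along the orbit of every nonzero point of $\Omega$, these signs eventually become one and the same sequence of nonzero signs.

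\subsection{Sign stability of pseudo-Anosov mapping classes}
It is shown in \cite{IK20} that all the representation paths of a \emph{generic} pseudo-Anosov mapping class are sign-stable. Without genericity, some coordinates of $\Lambda^+$ can vanish, and one has to find a path which never flips the corresponding edges. The purpose of this paper is to give a simple proof of the following theorem of Kano \cite[Theorem 6.7]{Kan23}.

\begin{thm}[Theorem \ref{thm:main}]\label{introthm}
Every pseudo-Anosov mapping class $\phi$ of a punctured surface $\Sigma$ has a power $\phi^r$, $r\geq 1$, which admits a representation path that is sign-stable on $\bR_{>0}\cdot\cX_\Sigma(\bZ^\trop)$.
\end{thm}

The proof in \cite{Kan23} starts from an invariant train track of Bestvina--Handel \cite{BH95} and from the theorem of Penner--Harer \cite{PH} which factors a carrying into splittings and shiftings. It modifies the track at its infinitesimal polygons, converts the moves into flips through a case-by-case dictionary, and concludes by the dynamical argument of \cite{IK20}. None of these results is used below. We rely only on the shear coordinates and on the basic properties of $\Lambda^\pm$ listed in Theorem \ref{thm:Thurston}.

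\subsection{Combing along a ray}
Take a geodesic $\rho$ which starts at a puncture and is asymptotic to a leaf of $\Lambda^+$. To \emph{comb} a triangulation along $\rho$ is to flip, again and again, the first edge that $\rho$ meets. We make two observations.
\begin{itemize}
\item If the initial triangulation $\tri$ minimizes a certain positive integer, then all these flips have nonzero sign at $\Lambda^+$ (Lemma \ref{lem:leading}).
\item Combing $\phi^{-k}(\tri)$ along a fixed initial segment of $\rho$ produces edges whose lengths are bounded independently of $k$.
\end{itemize}
Thus two of the triangulations $\phi^{-k}(\tri)$ are combed to the same one, and this gives the path.

Combing is due to L.~Mosher \cite{Mos88,Mos95}, and so is the idea of studying a pseudo-Anosov mapping class through the flips dictated by a singular leaf \cite{Mos86}. The surgery by which we control the edges is that of A.~Hatcher \cite{Hat91}. The reduction of sign stability to the signs at $\Lambda^+$ (Lemma \ref{lem:criterion}) is an idea of \cite{IK20,Kan23}, of which we include a direct proof. Periodic splitting sequences were also constructed by Papadopoulos--Penner \cite{PP87} and Agol \cite{Ago11}; Agol's flips take place on the surface punctured at all the singular points, rather than on $\Sigma$. Our contribution is the use of the two observations above in place of the train track theory. Like Kano's statement, Theorem \ref{introthm} does not specify $r$, and we do not estimate it.

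\subsection*{Organization of the paper}
Section \ref{sec:lam} contains the facts on $\Lambda^\pm$ that we need. In Section \ref{sec:sign}, we recall sign stability and give a geometric criterion for it. In Section \ref{sec:comb}, we construct a path satisfying this criterion.

\section{Geodesic laminations}\label{sec:lam}
In this section, we collect some classical facts and draw one consequence from them.

\subsection{Curves and arcs}
As in \cite{Kan23}, a \emph{punctured surface} $\Sigma$ is a connected oriented surface of finite type, with no boundary, at least one puncture and negative Euler characteristic, other than the thrice-punctured sphere. We fix a complete hyperbolic metric of finite area on $\Sigma$. Unless otherwise stated, ideal arcs and essential (in particular, non-peripheral) simple closed curves are realized as geodesics, and so are their images under mapping classes. Two geodesics \emph{cross} if they meet transversally.

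Let $K\subset\Sigma$ be the compact complement of small open horoball neighborhoods of the punctures. We take them so small that a complete simple geodesic which enters one of them runs straight out to the puncture. So a simple closed geodesic lies in $K$, and an ideal arc meets $K$ in a single segment. The \emph{$K$-length} of a path is the length of its part in $K$. The compactness of $K$ gives the following.
\begin{itemize}
\item[(F)] For each $R$, only finitely many simple closed geodesics and ideal arcs are homotopic to a path whose part in $K$ is connected and has length at most $R$.
\end{itemize}

Let $I$ be a compact geodesic segment. We say that a geodesic or a geodesic segment $J$ \emph{$\ve$-follows} $I$ if, for suitable lifts to $\bH^2$, both endpoints of $I$ are at distance less than $\ve$ from $J$. This is an open condition on $J$. If $I$ crosses a given geodesic segment at a point interior to both, and $\ve$ is small, then every $J$ which $\ve$-follows $I$ crosses that segment too.

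\subsection{The laminations of a pseudo-Anosov mapping class}
From now on, $\phi$ is a pseudo-Anosov mapping class of $\Sigma$.

\begin{thm}[{Thurston \cite{Th88}, see \cite{FLP,CB}}]\label{thm:Thurston}
There are compact $\phi$-invariant geodesic laminations $\Lambda^+$ and $\Lambda^-$ with the following properties.
\begin{enumerate}
\item Every half-leaf of $\Lambda^\pm$ is dense in $\Lambda^\pm$, and $\Lambda^+$ crosses $\Lambda^-$.
\item The complement of $\Lambda^\pm$ consists of finitely many ideal polygons and once-punctured ideal polygons.
\item For each simple closed geodesic $D$, the curves $\phi^{\pm n}(D)$ converge projectively, as $n\to\infty$, to a measured lamination with support $\Lambda^\pm$. In particular, given a leaf segment $I$ of $\Lambda^\pm$ and $\ve>0$, the curve $\phi^{\pm n}(D)$ $\ve$-follows $I$ for all large $n$.
\end{enumerate}
Moreover, no positive power of $\phi$ fixes a simple closed geodesic or an ideal arc.
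\end{thm}

The ideal vertices of the polygons in (2) are called \emph{spikes}. A geodesic ray contained in one of these polygons tends either to the puncture or to a spike, and in the latter case it is asymptotic to a half-leaf. Hence (1) implies the following.
\begin{itemize}
\item[(D)] A geodesic ray which neither crosses $\Lambda^\pm$ nor tends to a puncture $\ve$-follows every leaf segment of $\Lambda^\pm$, for every $\ve>0$.
\end{itemize}

\begin{lem}\label{lem:follow}
Let $C$ be a simple closed geodesic or an ideal arc, let $I$ be a leaf segment of $\Lambda^\pm$, and let $\ve>0$. Then there is $L>0$ such that, for all $n\geq0$, every embedded segment of length $L$ in $\phi^{\pm n}(C)\cap K$ $\ve$-follows $I$.
\end{lem}

\begin{proof}
Otherwise, there are embedded segments $J_i\subset\phi^{\pm n_i}(C)\cap K$ of length $i$ which do not $\ve$-follow $I$. Each $\phi^{\pm n}(C)$ has finite $K$-length, so $n_i\to\infty$. Pass to a subsequence along which the tangent lines at the midpoints of the $J_i$ converge. Then the $J_i$ converge to a complete geodesic $G\subset K$ which does not $\ve$-follow $I$.

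There is a simple closed geodesic $D$ which does not cross $C$. Indeed, if $C$ is closed, take $D=C$. If $C$ is an arc, a regular neighborhood of $C$ and its endpoints is a pair of pants, and one of its boundary curves is essential since $\Sigma$ is not a thrice-punctured sphere. Now $J_i$ does not cross $\phi^{\pm n_i}(D)$, so $G$ does not cross $\Lambda^\pm$ by Theorem \ref{thm:Thurston}(3). This contradicts (D).
\end{proof}

\section{Signs of representation paths}\label{sec:sign}
In this section, we recall sign stability and reduce it to a condition on the leaves of $\Lambda^+$.

\subsection{Shear coordinates and sign stability}
Our ideal triangulations may have self-folded triangles. An edge $e$ is \emph{flippable} unless it occurs twice as a side of one triangle. For a flippable edge $e$, the two triangles adjacent to a lift of $e$ form an ideal quadrilateral $Q_e\subset\bH^2$, and the flip at $e$ exchanges its diagonals.

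A triangulation $\tri$ with a labeling $\ell$ of its edges determines a seed, and flips correspond to mutations \cite{FST}. Thus a sequence of flips and transpositions of labels leading from $(\tri,\ell)$ to $\psi^{-1}(\tri,\ell)$ is a \emph{representation path} of the mapping class $\psi$. There are no frozen indices, so $\cX_\Sigma$ is the variety denoted by $\cX_\Sigma^{\mathrm{uf}}$ in \cite[Theorem 6.7]{Kan23}. We use the standard description of its integral tropical points.

\begin{thm}[{\cite{FG07}, \cite[Definition 13.1, Theorems 13.5 and 13.6]{FT}}]\label{thm:shear}
The set $\cX_\Sigma(\bZ^\trop)$ is identified, equivariantly under the mapping class group, with the set of integral laminations. These are the finite families of disjoint curves, up to isotopy, each of which is an essential simple closed curve or an ideal arc with ends made to spiral into the punctures. The origin is the empty family.

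For a flippable edge $e\in\tri$, the coordinate $x_e^\tri(w)$ is the number of lifted curves of $w$ which cross one pair of opposite sides of $Q_e$, minus the number of those which cross the other pair. Here, the curves are taken in minimal position, and the positive pair is determined by $e$ and the orientation of $\Sigma$.
\end{thm}

\begin{dfn}[\cite{IK21}]
Let $\gamma$ be a representation path of $\psi$, whose $\nu$-th flip is at the edge $e_\nu$ of the triangulation $\tri_\nu$. The \emph{sign} $\bep_\gamma(w)$ of $\gamma$ at a point $w\in\cX_\Sigma(\bR^\trop)$ is the sequence of the signs $\operatorname{sgn} x^{\tri_\nu}_{e_\nu}(w)\in\{+,0,-\}$. The path $\gamma$ is \emph{sign-stable} on an $\bR_{>0}$-invariant set $\Omega$ if there is a sequence $\bep$ with entries in $\{+,-\}$ such that every $w\in\Omega\setminus\{0\}$ satisfies $\bep_\gamma(\psi^n(w))=\bep$ for all large $n$.
\end{dfn}

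\subsection{Strict flips}

\begin{dfn}
The flip at $e$ is \emph{strict} if a lift of some leaf of $\Lambda^+$ crosses two opposite sides of $Q_e$.
\end{dfn}

A flip and its inverse have the same quadrilateral, so the inverse of a strict flip is strict.

\begin{lem}\label{lem:criterion}
Let $r\geq1$. A representation path of $\phi^r$ all of whose flips are strict is sign-stable on $\bR_{>0}\cdot\cX_\Sigma(\bZ^\trop)$.
\end{lem}

\begin{proof}
Rescaling commutes with $\phi$ and preserves signs, so it suffices to consider a nonempty integral lamination $w$. Let $C$ be the simple closed geodesic or the ideal arc underlying one of its curves. The geodesics $\phi^n(C)$ are pairwise distinct, so their $K$-lengths tend to infinity by (F).

Consider a flip of the path, at $e\in\tri$ say, and fix two opposite sides of $Q_e$ crossed by a lifted leaf of $\Lambda^+$. Apply Lemma \ref{lem:follow} to a segment of this leaf containing both crossings in its interior. We find that, for all large $n$, a lift of $\phi^n(C)$ crosses the same two sides. Its endpoints lie strictly beyond these sides, so the corresponding lifted curve of $\phi^n(w)$ crosses them too, however its ends spiral. The lifted curves are disjoint, so none of them crosses the other pair of opposite sides. By Theorem \ref{thm:shear}, $x^\tri_e(\phi^n(w))$ is nonzero, and its sign depends on neither $n$ nor $w$. As the path has finitely many flips, the lemma follows.
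\end{proof}

\section{Combing along a ray}\label{sec:comb}
In this section, we construct a representation path consisting of strict flips.

\subsection{Leading flips}
Fix a puncture $p$. It lies in a once-punctured polygon complementary to $\Lambda^+$. Let $\rho$ be a geodesic in this polygon which runs from $p$ to a spike. It is simple and properly embedded in the polygon. There are finitely many such geodesics, over all the punctures, and $\phi$ permutes them. Since Theorem \ref{introthm} for a positive power of $\phi$ implies it for $\phi$, we may and do assume that
\[
\phi(\rho)=\rho .
\]

We work in the upper half-plane, normalized so that $\infty$ lies over $p$ and its stabilizer is generated by $z\mapsto z+1$. We write $uv$ for the geodesic with endpoints $u$ and $v$, and also for its image in $\Sigma$. The lifted polygon at $\infty$ has a discrete set of spikes
\[
S=\{\cdots<s_{-1}<s_0<s_1<\cdots\}\subset\bR ,
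\]
which is unbounded in both directions, and each $s_{i-1}s_i$ is a lifted leaf of $\Lambda^+$. No $s_i$ lies over a puncture, because $\Lambda^+$ is compact. We number the spikes so that $\trho=\infty s_0$ is a lift of $\rho$.

Given a triangulation $\tri$, the geodesic $\trho$ starts in a lifted triangle $\infty ac$ with $a<s_0<c$. We call it the \emph{leading triangle} and call $ac$ the \emph{leading edge}. The flip at the leading edge, when possible, is the \emph{leading flip}. Put
\[
N(\tri):=\#\big(S\cap(a,c)\big),
\]
and call $\tri$ \emph{minimal} if $N(\tri)$ is the least possible among all the triangulations. Some lift of $\phi$ fixes $\infty$ and $s_0$ and preserves $S$. Hence $\phi$ preserves $N$, and so it permutes the minimal triangulations.

\begin{lem}\label{lem:leading}
The leading flip of a minimal triangulation is strict, and the resulting triangulation is again minimal.
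\end{lem}

\begin{proof}
Let $abc$, where $a<b<c$, be the other triangle adjacent to the leading edge. By symmetry, we may suppose that $b<s_0$; see Figure \ref{fig:leading}. The leading triangle after the flip is $\infty bc$, so $N$ does not increase. By minimality, $N$ is unchanged, that is, $S\cap(a,b)=\emptyset$. Let $s_i$ be the least point of $S$ in $(b,c)$. Then $s_{i-1}<a<b<s_i<c$, so the leaf $s_{i-1}s_i$ crosses the opposite sides $\infty a$ and $bc$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\draw (-.7,0)--(6.8,0);
\draw[blue] (1,0)--(1,3.2) (6,0)--(6,3.2);
\draw[blue] (6,0) arc (0:180:2.5);
\draw[blue] (2.5,0) arc (0:180:.75);
\draw[blue] (6,0) arc (0:180:1.75);
\draw[blue,dashed] (2.5,0)--(2.5,3.2);
\draw[red,very thick] (3.6,0) arc (0:180:1.8);
\draw[thick] (4.7,0)--(4.7,3.2) node[above]{$\trho$};
\node at (0,-.35) {$s_{i-1}$};
\node at (1,-.35) {$a$};
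\node at (2.5,-.35) {$b$};
\node at (3.6,-.35) {$s_i$};
\node at (4.7,-.35) {$s_0$};
\node at (6,-.35) {$c$};
\end{tikzpicture}
\caption{The leading flip replaces $ac$ with $\infty b$. The red geodesic is a leaf of $\Lambda^+$.}
\label{fig:leading}
\end{figure}

\subsection{The edges produced by combing}
An \emph{initial segment} of $\rho$ is the part of $\rho$ from $p$ up to some point.

\begin{prop}\label{prop:comb}
Let $\tri$ be a minimal triangulation and let $\sigma$ be an initial segment of $\rho$. Then a sequence of strict flips leads from $\tri$ to a triangulation each of whose edges is homotopic to a concatenation of
\begin{itemize}
\item a segment of an edge of $\tri$ whose interior meets $\sigma$ at most once, and
\item at most two initial segments of $\rho$ contained in $\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Let $y_1,y_2,\dots$ be the successive points at which $\rho$ crosses $\tri$. We define families $A_j$ of disjoint simple arcs, which are not straightened and may contain parallel copies. Put $A_0:=\tri$. To obtain $A_j$, cut $A_{j-1}$ at $y_j$ and drag the two loose ends back to $p$, one along each side of $\rho$ (Figure \ref{fig:surgery}). Then $A_j$ meets $\rho$ exactly at $y_{j+1},y_{j+2},\dots$. Each of its arcs consists of a segment of an edge of $\tri$ and at most two \emph{tails} running beside $\rho$. Let $[A_j]$ be the set of isotopy classes of these arcs.

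\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0)--(3.2,0) node[right]{$\rho$};
\draw[blue] (1.3,-.9)--(1.3,.9) (2.3,-.9)--(2.3,.9);
\fill (0,0) circle (2pt) node[left]{$p$};
\node[below left] at (1.3,0) {$y_j$};
\draw[->] (4.2,0)--(5.2,0);
\begin{scope}[xshift=6.3cm]
\draw[thick] (0,0)--(3.2,0) node[right]{$\rho$};
\draw[blue] (2.3,-.9)--(2.3,.9);
\draw[blue,rounded corners] (1.3,.9)--(1.3,.17)--(0,0);
\draw[blue,rounded corners] (1.3,-.9)--(1.3,-.17)--(0,0);
\fill (0,0) circle (2pt) node[left]{$p$};
\end{scope}
\end{tikzpicture}
\caption{From $A_{j-1}$ to $A_j$.}
\label{fig:surgery}
\end{figure}

First, we identify the next arc to be cut. Suppose that $\trho$ meets a lift $\alpha$ of an arc of $A_j$. The tails miss $\rho$, so $\trho$ meets $\alpha$ just once, at a crossing with the lifted edge $E$ of $\tri$ which carries $\alpha$. Moreover, $\alpha$ does not end at $\infty$. Indeed, $E$ does not end at $\infty$, as it crosses $\trho$. If a tail of $\alpha$ did, then $E$ would also cross $\trho+n$ for some integer $n\neq0$; its endpoints would be more than $1$ apart, and $E$ would cross $E+1$, which is absurd. Hence $\trho$ meets exactly those lifted arcs whose endpoints are real and separated by $s_0$, once each. As they are disjoint, we conclude:
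\begin{itemize}
\item[$(*)$] the first lifted arc of $A_j$ met by $\trho$ is the outermost one among those whose endpoints are real and separated by $s_0$.
\end{itemize}

Next, we prove by induction on $j$ that
\[
\tri_j:=[A_j]\cup[A_{j+1}]
\]
is a triangulation, and that the arc in $(*)$ is a copy of its leading edge. For $j=0$, the cut at $y_1$ replaces the leading edge of $\tri$ with the other two sides of the leading triangle, so $\tri_0=\tri$ and the claim holds. Assume it for $j$, and let $\infty ac$ be the leading triangle of $\tri_j$ and $e=ac$ its leading edge. The cut at $y_{j+1}$ replaces a copy of $e$ with copies of $\infty a$ and $\infty c$. So there are two cases.
\begin{itemize}
\item $[A_{j+1}]=\tri_j$. By $(*)$, the next cut is again at a copy of $ac$. Therefore $\tri_{j+1}=\tri_j$.
\item $[A_{j+1}]=\tri_j\setminus\{e\}$. Then $e$ differs from the other two sides of the leading triangle, which belong to $[A_{j+1}]$, so $e$ is flippable. Let $abc$ be the other triangle adjacent to $ac$, with $b<s_0$ say. The side $bc$ is not a lift of $e$, so by $(*)$ the next cut is at a copy of $bc$. It creates copies of $\infty b$ and $\infty c$. Therefore $\tri_{j+1}$ is obtained from $\tri_j$ by the leading flip, and its leading edge is $bc$.
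\end{itemize}
This completes the induction. It also shows that $\tri$ is joined to each $\tri_j$ by leading flips, which are all strict by Lemma \ref{lem:leading}.

Finally, let $y_1,\dots,y_m$ be the crossings which lie on $\sigma$. If $m=0$, then $\tri$ itself has the required form. Otherwise $\tri_{m-1}=[A_{m-1}]\cup[A_m]$ does, since the arcs of $A_{m-1}$ and $A_m$ have their tails beside $\sigma$ and meet $\sigma$ at most at $y_m$.
\end{proof}

\subsection{Sign stability of pseudo-Anosov mapping classes}

\begin{thm}\label{thm:main}
For some $r\geq1$, the mapping class $\phi^r$ has a representation path consisting of strict flips and transpositions of labels. This path is sign-stable on $\bR_{>0}\cdot\cX_\Sigma(\bZ^\trop)$.
\end{thm}

\begin{proof}
By (D), the ray $\rho$ follows every leaf segment of $\Lambda^+$ arbitrarily closely, so it crosses $\Lambda^-$. Fix an initial segment $\sigma$ of $\rho$ whose interior crosses $\Lambda^-$, and fix a minimal triangulation $\tri$. Apply Lemma \ref{lem:follow} to the edges of $\tri$ and a leaf segment of $\Lambda^-$ crossing $\sigma$. We obtain $L>0$ such that, for all $k\geq0$, every segment of length $L$ in $K$ of an edge of $\phi^{-k}(\tri)$ crosses $\sigma$.

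Each $\phi^{-k}(\tri)$ is minimal. Let $T_k$ be the triangulation to which Proposition \ref{prop:comb} joins it by strict flips. By the choice of $L$, every edge of $T_k$ is homotopic to a path of $K$-length at most
\[
2L+2\operatorname{length}(\sigma\cap K).
\]
The part of this path in $K$ is connected, because $\rho$ crosses ideal arcs only inside $K$. The bound does not depend on $k$, so by (F) there are only finitely many distinct triangulations among the $T_k$. Hence $T_k=T_{k+r}$ for some $k\geq0$ and $r\geq1$.

Put $\tri':=\phi^{-k}(\tri)$. Going from $\tri'$ to $T_k=T_{k+r}$, and then backwards to $\phi^{-k-r}(\tri)$, we get a sequence of strict flips from $\tri'$ to $\phi^{-r}(\tri')$. Choose a labeling $\ell$ of $\tri'$, carry it along these flips, and append transpositions of labels so as to end at $\phi^{-r}(\tri',\ell)$. The result is a representation path of $\phi^r$, and it is sign-stable on $\bR_{>0}\cdot\cX_\Sigma(\bZ^\trop)$ by Lemma \ref{lem:criterion}.
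\end{proof}

\begin{thebibliography}{Mos95}

\bibitem[Ago11]{Ago11}
I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Topology and geometry in dimension three, Contemp. Math. \textbf{560} (2011), 1--17.

\bibitem[BH95]{BH95}
M.~Bestvina and M.~Handel, \emph{Train-tracks for surface homeomorphisms}, Topology \textbf{34} (1995), 109--140.

\bibitem[CB88]{CB}
A.~J.~Casson and S.~A.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, London Math. Soc. Student Texts \textbf{9}, Cambridge Univ. Press, 1988.

\bibitem[FLP79]{FLP}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[FG07]{FG07}
V.~V.~Fock and A.~B.~Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory, Vol.~I, Eur. Math. Soc., 2007, 647--684.

\bibitem[FG09]{FG09}
V.~V.~Fock and A.~B.~Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 865--930.

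\bibitem[FST08]{FST}
S.~Fomin, M.~Shapiro and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[FT18]{FT}
S.~Fomin and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018), no.~1223.

\bibitem[Hat91]{Hat91}
A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem[IK20]{IK20}
T.~Ishibashi and S.~Kano, \emph{A characterization of pseudo-Anosov mapping classes via tropical cluster transformations}, arXiv:2010.05214.

\bibitem[IK21]{IK21}
T.~Ishibashi and S.~Kano, \emph{Algebraic entropy of sign-stable mutation loops}, Geom. Dedicata \textbf{214} (2021), 79--118.

\bibitem[Kan23]{Kan23}
S.~Kano, \emph{Train track combinatorics and cluster algebras}, arXiv:2303.03190.

\bibitem[Mos86]{Mos86}
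L.~Mosher, \emph{The classification of pseudo-Anosovs}, Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser. \textbf{112}, Cambridge Univ. Press, 1986, 13--75.

\bibitem[Mos88]{Mos88}
L.~Mosher, \emph{Tiling the projective foliation space of a punctured surface}, Trans. Amer. Math. Soc. \textbf{306} (1988), 1--70.

\bibitem[Mos95]{Mos95}
L.~Mosher, \emph{Mapping class groups are automatic}, Ann. of Math. (2) \textbf{142} (1995), 303--384.

\bibitem[PP87]{PP87}
A.~Papadopoulos and R.~C.~Penner, \emph{A characterization of pseudo-Anosov foliations}, Pacific J. Math. \textbf{130} (1987), 359--377.

\bibitem[PH92]{PH}
R.~C.~Penner and J.~L.~Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies \textbf{125}, Princeton Univ. Press, 1992.

\bibitem[Th88]{Th88}
W.~P.~Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), 417--431.

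\end{thebibliography}

\end{document}
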